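\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hol}{hol}
\newcommand{\R}{\mathbb{R}}

\title{Large holes in well-spread point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$k$-hole} of a finite point set consists of $k$ of its points in
convex position whose convex hull contains no further point of the set.
Valtr (1992) proved that all large sets in general position in $\R^d$ have a
$(2d+1)$-hole, while the known constructions only avoid holes of exponential
size. In this article we show that holes are exponentially large, and appear
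early, unless the points are strongly clustered.
If a set of $n$ points has a polynomially large subset of bounded spread, then
it has a hole with $n^{\Omega(1)}$ vertices, whatever the dimension.
In particular, every dense set of $n$ points in $\R^d$ has a hole with
$\min\{n,2^d\}^{\Omega(1)}$ vertices.
We also prove an affinely invariant dichotomy: any $2^d$ points spanning
$\R^d$ have a hole with $2^{\Omega(d/\log^2\Lambda)}$ vertices, or else
$2^{d/2}$ of them fit into an ellipsoid whose volume is $\Lambda^d$ times
smaller than that needed for the whole set.
The proofs use deep points to approximate a log-Laplace transform by a
piecewise linear function. The problem for unrestricted point sets is not
settled here.
\end{abstract}

\section{Introduction}

A finite set in $\R^d$ is \emph{in general position} if every hyperplane
contains at most $d$ of its points, and \emph{in convex position} if each of
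its points is a vertex of its convex hull. A set of $k$ points in convex
position is called a \emph{$k$-gon}. Large gons cannot be avoided.

\begin{theorem}[{\cite{ES35}, The Erd\H{o}s--Szekeres Theorem}]
Let $d\ge2$ and $k\ge 1$. Every sufficiently large finite set in general
position in $\R^d$ contains a $k$-gon.
\end{theorem}

The number of points required is exponential in $k$ in the plane, but
subexponential from dimension~3 on \cite{PZ22,Shao26}.

\subsection{\texorpdfstring{Planar $k$-holes}{Planar k-holes}}

A $k$-gon $K\subseteq P$ is a \emph{$k$-hole} of $P$ if $P\cap\conv K=K$.
Erd\H{o}s \cite{Erdos78} raised the question whether large holes are
unavoidable as well. In the plane the answer is negative: Horton
\cite{Horton83} found sets of every size with no 7-hole. The existence of
6-holes in large sets in general position was proved by Gerken
\cite{Gerken08} and Nicol\'as \cite{Nicolas07}, and Heule and Scheucher
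\cite{HS24} showed that the exact threshold is 30 points.

\subsection{Higher dimensional holes}

Let $H(d)$ be the largest $k$ for which all sufficiently large sets in general
position in $\R^d$ have a $k$-hole. Valtr \cite{Valtr92b} proved that $H(d)$
is finite and that $H(d)\ge 2d+1$. As far as we know, this is the best
published lower bound for $d\ge3$. Bukh, Chao and Holzman \cite{BCH22} showed
$H(d)<2^{7d}$; see also \cite{BC21}.

A second question is how many points force a $k$-hole. Scheucher
\cite{Scheucher23} used SAT solvers to show that 14 points in $\R^3$ force a
7-hole, and that 13 points force an 8-hole in $\R^4$ and a 9-hole in $\R^5$.
His article also surveys the known exact values, all of which have
$k\le 2d+1$ when $d\ge 3$.

\subsection{Point sets of bounded spread}

The \emph{spread} of a finite set with at least two points is the ratio of the
largest to the smallest distance between its points. A set of $n$ points in
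$\R^d$ is \emph{$\alpha$-dense} if its spread is at most $\alpha n^{1/d}$.
Erd\H{o}s--Szekeres problems for dense sets go back to Alon, Katchalski and
Pulleyblank \cite{AKP89} and Valtr \cite{Valtr92a}. Bukh and Dong \cite{BD22}
studied gons in dense sets of any fixed dimension.

In a fixed dimension, density does not produce large holes. Valtr
\cite{Valtr92a} constructed dense planar sets with no 7-hole, and Conlon and
Lim \cite{CL23} perturbed the grid $\{1,\dots,m\}^d$ so that the size of all
holes is bounded in terms of~$d$. We ask how the size of the largest hole in
such sets grows with the dimension.

\section{Our results}
\label{sec:results}

We write $\hol(P)$ for the largest size of a hole of $P$. Logarithms without a
base are natural, and $c,C$ denote positive absolute constants. None of the
results requires general position.

Our first theorem says that one well-spread subset forces a polynomially large
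hole. The dimension plays no role, and the remaining points may be placed
arbitrarily.

\begin{theorem}
\label{thm:subset}
Let $P\subset\R^d$ be a set of $n\ge2$ points and let $0<\gamma\le1$. Suppose
that some $S\subseteq P$ with $|S|\ge n^\gamma$ is mapped injectively, by an
affine map, onto a set of spread at most~$\Delta$. Then
\[
\hol(P)\ge n^{\beta},\qquad\text{where }\beta=(2\Delta)^{-C/\gamma}.
\]
\end{theorem}

If the spread of the whole set is controlled, the exponent decays more slowly
than any power of the spread.

\begin{theorem}
\label{thm:spread}
Every set $P\subset\R^d$ of $n\ge2$ points with spread at most $\Delta$
satisfies
\[
\hol(P)\ge n^{\beta},\qquad\text{where }
\beta=\exp\bigl(-C\sqrt{\log 2\Delta}\,\bigr).
\]
\end{theorem}

Some decay is necessary. Valtr's dense planar sets show that $\beta$ cannot be
larger than $O(1/\log\Delta)$.

\begin{corollary}
\label{cor:dense}
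Let $\alpha\ge1$. Every $\alpha$-dense set $P$ of $n\ge2$ points in $\R^d$
satisfies
\[
\hol(P)\ge\min\{n,2^d\}^{\beta},\qquad\text{where }
\beta=\exp\bigl(-C\sqrt{\log 2\alpha}\,\bigr).
\]
\end{corollary}

For fixed $\alpha$, this replaces the guarantee $2d+1$ by $2^{\Omega(d)}$.
Moreover, $k^{O(1)}$ points force a $k$-hole in the entire range up to that
size. If $\alpha$ grows polynomially in $d$, then $2^d$ points still force a
hole with $2^{d^{1-o(1)}}$ vertices.

The exponential order in Corollary~\ref{cor:dense} is best possible. By the
Minkowski--Hlawka theorem, some lattice meets all large balls in 3-dense sets.
These sets have no hole with more than $2^d$ vertices, since two of any
$2^d+1$ lattice points have their midpoint in the lattice. Note that this
example is not in general position.

The cubical grid is only $O(\sqrt d)$-dense, but Theorem~\ref{thm:subset}
gives an exponential bound for it too. The bound survives perturbation and the
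deletion of all but an exponentially small fraction of the points.

\begin{corollary}
\label{cor:grid}
For every $0<\delta\le1$ there is $c_\delta>0$ with the following property.
Let $m\ge8/\delta$. Take at least $(\delta m)^d$ points of $\{1,\dots,m\}^d$
and change each coordinate of each point by at most $1/4$. The resulting set
has a hole with at least $2^{c_\delta d}$ vertices.
\end{corollary}

Our last result makes no metric assumption. For a finite set $Q\subset\R^d$,
let $v(Q)$ be the infimum of the volumes of the ellipsoids containing~$Q$.

\begin{theorem}
\label{thm:volume}
Let $\Lambda\ge2$, and let $P$ be a set of $2^d$ points that affinely
spans~$\R^d$. Then at least one of the following holds.
\begin{enumerate}
\item $\hol(P)\ge\exp(cd/\log^2\Lambda)$.
\item Some $Q\subseteq P$ with $|Q|\ge2^{d/2}$ has $v(Q)<\Lambda^{-d}v(P)$.
\end{enumerate}
\end{theorem}

For example, if all holes of $P$ have size polynomial in $d$, then the second
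alternative holds with $\Lambda=\exp(\Omega(\sqrt{d/\log d}))$.

These results fall short of determining $H(d)$. They say nothing about
strongly clustered sets, and so they do not improve the lower bound on $H(d)$
itself.

\section{Preliminaries}
\label{sec:prelim}

Let $\omega_r$ be the volume of the unit ball in $\R^r$. An \emph{island} of
$P$ is the intersection of $P$ with a convex set. Every hole of an island of
$P$ is a hole of~$P$. A closest pair of points is a hole, so $\hol(P)\ge2$
whenever $|P|\ge2$.

We use two classical results.
\begin{itemize}
\item \emph{The Johnson--Lindenstrauss lemma} \cite{JL84}. There is an
absolute constant $A\ge1$ such that every finite set $S$ with $|S|\ge2$ in a
Euclidean space admits a linear map $\pi$ into $\R^r$, with $r\le A\log|S|$,
that satisfies $|x-x'|\le|\pi x-\pi x'|\le2|x-x'|$ for all $x,x'\in S$.
\item \emph{The Blaschke--Santal\'o inequality} (see \cite{Schneider14}). If a
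convex body $K\subset\R^r$ has its centroid at the origin, then
$\vol(K)\vol(K^\circ)\le\omega_r^2$. Here
$K^\circ=\{z:\langle z,u\rangle\le1\text{ for all }u\in K\}$.
\end{itemize}

\subsection{Holes and deep points}

Hoffman \cite{Hoffman79} showed that $\hol(P)$ is the Helly number of the
family of islands of $P$. A bounded Helly number yields a centerpoint that
belongs to $P$; see Basu and Oertel \cite{BO17}. The following lemma is this
known consequence, and we include a direct proof.

\begin{lemma}
\label{lem:deep}
Let $\nu$ be a probability measure on a finite set $P\subset\R^d$. There is a
point $y\in P$ such that $\nu(H)\ge1/\hol(P)$ for every closed halfspace $H$
containing~$y$.
\end{lemma}

\begin{proof}
Let $h=\hol(P)$ and suppose that there is no such point. Then $P$ is covered
by finitely many closed halfspaces, each of measure less than $1/h$. Call a
point of $P$ \emph{private} for a member of the cover if it lies in no other
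member.

We process the halfspaces one after another. A halfspace without private
points is discarded. Any other halfspace is shrunk by translation as far as
possible while keeping its private points, so that one of them lies on its
boundary. These operations preserve the cover and do not increase any measure.
A private point of a processed halfspace stays private.

We end with a cover $H_1,\dots,H_m$ and points $x_i\in P\cap\partial H_i$ such
that $x_j\notin H_i$ for $j\ne i$. Hence
\[
\conv\{x_1,\dots,x_m\}\cap H_i=\{x_i\}\qquad\text{for every }i.
\]
So every $x_i$ is a vertex of this convex hull. Since the $H_i$ cover $P$, the
hull contains no other point of $P$. Thus $m\le h$, which contradicts
$1\le\sum_i\nu(H_i)<m/h$.
\end{proof}

\subsection{Sublevel sets of convex functions}

The next lemma is a version of the standard volume estimate for sections in
the theory of the Monge--Amp\`ere equation (cf.\ \cite{Gutierrez01}). We need
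the right dependence on the dimension.

\begin{lemma}
\label{lem:section}
Let $K\subset\R^r$ be a convex body and let $V\colon\R^r\to\R$ be smooth.
Suppose that on $K$ the Hessian $\nabla^2V$ is positive definite with
$\det\nabla^2V\ge D>0$, and that $\max_KV-\min_KV\le a$. Then
\[
\vol(K)\le\omega_r\,(4a)^{r/2}D^{-1/2}.
\]
\end{lemma}

\begin{proof}
Move the centroid of $K$ to the origin. If $\theta\in\frac12K$ and $u\in K$,
then $\theta+\frac12u\in K$, and convexity gives
\[
\tfrac12\langle\nabla V(\theta),u\rangle
\le V(\theta+\tfrac12u)-V(\theta)\le a.
\]
So $\nabla V$ maps $\frac12K$ into $2aK^\circ$. This map is injective and its
Jacobian is at least $D$. Therefore
\[
2^{-r}\vol(K)\,D\le(2a)^r\vol(K^\circ)\le\frac{(2a)^r\omega_r^2}{\vol(K)}.
\qedhere
\]
\end{proof}

\section{The covering framework}
\label{sec:framework}

All our proofs follow the same plan. We apply Lemma~\ref{lem:deep} to a family
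of measures parametrized by a ball. Each point of $P$ can be the deep point
only for a small part of the ball, unless $\hol(P)$ is large. Counting points
then bounds $\hol(P)$ from below. The measures are exponential tilts, whose
use in convex geometry is familiar from the work of Klartag \cite{Klartag06}.

Let $P\subset\R^d$ be finite with $|P|\ge2$, and put $\ell=\log\hol(P)>0$. Fix
a nonempty subset $S\subseteq P$ and an affine map $\pi\colon\R^d\to\R^r$. For
$\theta\in\R^r$ and $x\in S$ define
\[
G(\theta)=\log\sum_{x\in S}e^{\langle\theta,\pi x\rangle},
\qquad
\nu_\theta(x)=e^{\langle\theta,\pi x\rangle-G(\theta)}.
\]
Then $\nu_\theta$ is a probability measure on $S$. Differentiating twice shows
that $\nabla^2G(\theta)$ is the covariance matrix of $\pi x$ under
$\nu_\theta$. In particular, $G$ is convex.

Let $B\subset\R^r$ be the closed ball of radius $T>0$ about the origin. For
$y\in P$ put $f_y(\theta)=G(\theta)-\langle\theta,\pi y\rangle$, and define
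the \emph{cell} of $y$ as
\[
K_y=\bigl\{\theta\in B: f_y(\theta)\le\min_Bf_y+\ell\bigr\}.
\]
Each cell is a convex body.

\begin{lemma}
\label{lem:cover}
The cells $K_y$ with $y\in P$ cover $B$.
\end{lemma}

\begin{proof}
Given $\theta\in B$, let $y\in P$ be the point provided by
Lemma~\ref{lem:deep} for $\nu_\theta$. For any $\theta'\in\R^r$, the set
$\{x:\langle\theta'-\theta,\pi x-\pi y\rangle\ge0\}$ is either $\R^d$ or a
closed halfspace containing $y$. Its measure is thus at least $e^{-\ell}$, and
\[
e^{f_y(\theta')-f_y(\theta)}
=\sum_{x\in S}\nu_\theta(x)\,e^{\langle\theta'-\theta,\pi x-\pi y\rangle}
\ge e^{-\ell}.
\]
Hence $f_y(\theta)\le f_y(\theta')+\ell$ for all $\theta'$, and so
$\theta\in K_y$.
\end{proof}

We first apply the framework to a subset of spread at most~4.

\begin{proposition}
\label{prop:onescale}
There is an absolute constant $0<c_0\le1$ with the following property. Let
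$P\subset\R^d$ be finite, and let $S\subseteq P$ with $|S|\ge2$ be mapped
injectively, by an affine map, onto a set of spread at most~$4$. Then, with
$\kappa=\log|S|$,
\[
\log\hol(P)\ge c_0\,\kappa\,|P|^{-40/\kappa}.
\]
\end{proposition}

\begin{proof}
We have $|P|^{-40/\kappa}\le e^{-40}$ and $\hol(P)\ge2$, so we may assume
$\kappa\ge20$. By rescaling, the Johnson--Lindenstrauss lemma and a
translation, there is an affine map $\pi\colon\R^d\to\R^r$ with $r\le A\kappa$
such that
\[
|\pi x|\le8\quad\text{and}\quad|\pi x-\pi x'|\ge1
\qquad\text{for all distinct }x,x'\in S.
\]
We use the framework with this map and with $T=\kappa/32$. For $\theta\in B$
and $x\in S$ we have $|\langle\theta,\pi x\rangle|\le\kappa/4$, and therefore
\begin{equation}
\label{eq:atoms}
\nu_\theta(x)\le e^{\kappa/2}/|S|=e^{-\kappa/2}.
\end{equation}

Let $j=\lfloor\kappa/10\rfloor$, so that $j\ge\kappa/20$. We claim that, for
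every $\theta\in B$, the matrix $\nabla^2G(\theta)$ has at least $j$
eigenvalues of size at least $1/(32r)$.

Let $\lambda_1\ge\dots\ge\lambda_r$ be its eigenvalues. Let $F$ be the flat
through the mean of $\pi x$ under $\nu_\theta$ that is spanned by the first
$\min\{j,r\}$ vectors of a corresponding orthonormal eigenbasis. The expected
squared distance from $\pi x$ to $F$ equals $\sum_{i>j}\lambda_i$.

Suppose that this sum is at most $1/32$. By Markov's inequality, $\pi x$ is
within distance $1/4$ of $F$ with probability at least $1/2$. By
\eqref{eq:atoms}, at least $e^{\kappa/2}/2$ points of $\pi(S)$ have this
property. Their orthogonal projections to $F$ have pairwise distances at least
$1/2$ and lie in a ball of radius~8. Comparing volumes in $F$, their number is
at most
\[
\Bigl(\frac{8+1/4}{1/4}\Bigr)^{j}=33^j\le e^{0.35\kappa}<e^{\kappa/2}/2,
\]
a contradiction. Hence $\sum_{i>j}\lambda_i>1/32$. This implies $j<r$ and
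$\lambda_j\ge1/(32r)$, as claimed.

Now fix $y\in P$ and consider
$V(\theta)=f_y(\theta)+\ell\,|\theta|^2/T^2$. On the cell $K_y$ this function
varies by at most $2\ell$. Its Hessian is $\nabla^2G+(2\ell/T^2)I$, so the
claim gives
\[
\det\nabla^2V\ge(2\ell/T^2)^{r-j}(32r)^{-j}\qquad\text{on }B.
\]
Lemma~\ref{lem:section} yields
\[
\frac{\vol(K_y)}{\vol(B)}
\le\Bigl(\frac{8\ell}{T^2}\Bigr)^{r/2}
\Bigl(\frac{T^2}{2\ell}\Bigr)^{(r-j)/2}(32r)^{j/2}
=2^r\Bigl(\frac{64\,\ell r}{T^2}\Bigr)^{j/2}
\le2^r\Bigl(\frac{2^{16}A\,\ell}{\kappa}\Bigr)^{j/2}.
\]
By Lemma~\ref{lem:cover}, the last expression is at least $1/|P|$. Using
$2/j\le40/\kappa$ and $r\le A\kappa$, we conclude
\[
\ell\ge\frac{\kappa}{2^{16}A}\bigl(2^r|P|\bigr)^{-2/j}
\ge\frac{2^{-16-40A}}{A}\,\kappa\,|P|^{-40/\kappa}.
\qedhere
\]
\end{proof}

\section{From one scale to many}
\label{sec:scales}

Let $X$ be a set of at least two points with spread at most $\Delta$, scaled
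so that its smallest distance is~1. Put $L=\lceil\log_2\Delta\rceil$ and note
that
\begin{equation}
\label{eq:L}
L+1\le2\log_2(2\Delta).
\end{equation}
For $0\le i\le L$, consider the subsets of $X$ that lie in a closed ball of
radius $2^i$ about a point of $X$ and have all pairwise distances larger than
$2^{i-1}$. Let $m_i$ be the largest size of such a subset. If $m_i\ge2$, this
subset has spread at most~4.

Every closed ball of radius $2^i$ about a point of $X$ satisfies
\begin{equation}
\label{eq:product}
|X\cap\text{ball}|\le m_0m_1\cdots m_i.
\end{equation}
Indeed, choose an inclusion-maximal subset of the points in the ball with
pairwise distances larger than $2^{i-1}$. It has at most $m_i$ points, and the
closed balls of radius $2^{i-1}$ about them cover all points of $X$ in the
original ball. The bound follows by induction, since a ball of radius $1/2$
about a point of $X$ contains no second point. In particular,
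$|X|\le m_0\cdots m_L$.

\begin{proof}[Proof of Theorem~\ref{thm:subset}]
Let $X$ be the given affine image of $S$. For some $i$, the number
$\kappa=\log m_i$ is at least $\gamma\log n/(L+1)>0$. The bound in
Proposition~\ref{prop:onescale} increases with $\kappa$. Writing
$t=(L+1)/\gamma$, we obtain
\[
\log\hol(P)\ge c_0\,t^{-1}e^{-40t}\log n\ge c_0\,e^{-41t}\log n.
\]
The theorem follows from \eqref{eq:L}.
\end{proof}

For Theorem~\ref{thm:spread} we pass to an island. We choose its scale so that
the finer scales do not contribute too many points.

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Take $X=P$ and $\eta=1/\sqrt{L+1}$. Choose $i$ to maximize
$e^{-\eta i}\log m_i$, and put $\kappa=\log m_i>0$. Then
\begin{equation}
\label{eq:decay}
\log m_s\le\kappa\,e^{\eta(s-i)}\qquad\text{for }0\le s\le L.
\end{equation}
Let $Q$ be the island cut out by a ball of radius $2^i$ that attains $m_i$. By
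\eqref{eq:product} and \eqref{eq:decay},
\[
\log|Q|\le\frac{\kappa}{1-e^{-\eta}}\le\frac{2\kappa}{\eta}.
\]
Proposition~\ref{prop:onescale}, applied to $Q$, gives
\[
\log\hol(P)\ge\log\hol(Q)\ge c_0\,\kappa\,e^{-80/\eta}.
\]
On the other hand, summing \eqref{eq:decay} over all $s$ shows that
$\log n\le(L+1)\,\kappa\,e^{\eta L}$. Altogether,
\[
\log\hol(P)\ge\frac{c_0}{L+1}\,e^{-81\sqrt{L+1}}\log n,
\]
and the theorem follows from \eqref{eq:L}.
\end{proof}

\subsection{Dense sets and grids}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
If $n\le4^d$, then $P$ has spread at most $4\alpha$ and
Theorem~\ref{thm:spread} applies directly.

Otherwise scale $P$ so that its smallest distance is~1. Then $P$ lies in a
ball of radius $R=\alpha n^{1/d}$. Put $\rho=4\alpha\le R$, and choose $z$
uniformly in the concentric ball of radius $R+\rho$. The expected number of
points of $P$ within distance $\rho$ of $z$ is
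\[
n\Bigl(\frac{\rho}{R+\rho}\Bigr)^d\ge n\Bigl(\frac{\rho}{2R}\Bigr)^d=2^d.
\]
So $P$ has an island with at least $2^d$ points and spread at most $8\alpha$,
to which we apply Theorem~\ref{thm:spread}.

In both cases the exponent has the stated form, because
$\log16\alpha\le4\log2\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:grid}]
Let $w=\lceil8/\delta\rceil\le m$. Partition the grid into at most $(2m/w)^d$
boxes with at most $w$ consecutive values in each coordinate. One box contains
at least $(\delta w/2)^d\ge4^d$ of the chosen points. After the perturbation,
these points form an island $Q$ with $4^d\le|Q|\le w^d$.

Choose $0<\varepsilon<1$, depending only on $w$, with
$(ew/\varepsilon)^\varepsilon\le2$. The number of grid points of the box that
differ from a given one in at most $\varepsilon d$ coordinates is at most
\[
\sum_{i\le\varepsilon d}\binom di w^i
\le(ew/\varepsilon)^{\varepsilon d}\le2^d.
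\]
A greedy choice therefore gives $S\subseteq Q$ with
$|S|\ge2^d\ge|Q|^{1/\log_2w}$, any two points of which differed in more than
$\varepsilon d$ coordinates before the perturbation. All distances in $S$ lie
between $\frac12\sqrt{\varepsilon d}$ and $w\sqrt d$. Now apply
Theorem~\ref{thm:subset} to $Q$ with $\gamma=1/\log_2w$ and
$\Delta=2w/\sqrt\varepsilon$.
\end{proof}

\section{Holes and small ellipsoids}
\label{sec:volume}

If large subsets have large volume, we can control the determinant of the
covariance matrix directly, and no projection is needed.

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Suppose that the second alternative fails, and put
$\lambda=1/(10\log\Lambda)\le0.15$. If $\lambda d<7$, then
$d/\log^2\Lambda=100\lambda^2d<105$, and the first alternative follows from
$\hol(P)\ge2$ for small~$c$. So assume $\lambda d\ge7$. In particular,
$d\ge46$.

Among the subsets $S\subseteq P$ with $|S|\ge2^{d/2}$, choose one that
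maximizes $|S|\,v(S)^{-\lambda}$. Comparing $S$ with $P$ gives
\[
|S|\ge2^d\bigl(v(S)/v(P)\bigr)^\lambda\ge2^d\Lambda^{-\lambda d}=2^de^{-d/10}.
\]
Let $Q\subseteq S$ satisfy $|Q|\ge\frac12e^{-\lambda d}|S|$. Then
$|Q|\ge\frac12\,2^de^{-d/4}\ge2^{d/2}$, so the choice of $S$ implies
\begin{equation}
\label{eq:robust}
v(Q)\ge\bigl(|Q|/|S|\bigr)^{1/\lambda}v(S)
\ge2^{-1/\lambda}e^{-d}\,v(S)\ge(2e)^{-d}\,v(S).
\end{equation}

After an invertible affine transformation, the smallest ellipsoid containing
$S$ is the unit ball. We use the framework of Section~\ref{sec:framework} with
$\pi$ the identity and $T=\lambda d/2$. Fix $\theta\in B$, and let $\mu$ and
$\Sigma=\nabla^2G(\theta)$ be the mean and the covariance matrix of
$\nu_\theta$. The matrix $\Sigma$ is invertible because $v(S)>0$.

The function $(x-\mu)^{\mathsf T}\Sigma^{-1}(x-\mu)$ has expectation $d$. By
Markov's inequality, the ellipsoid $E$ on which it is at most $2d$ has measure
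at least $1/2$. Every point has measure at most $e^{2T}/|S|=e^{\lambda d}/|S|$,
so \eqref{eq:robust} applies to $Q=S\cap E$. Thus
\[
\omega_d\,(2d)^{d/2}\sqrt{\det\Sigma}=\vol(E)\ge(2e)^{-d}\omega_d,
\]
that is, $\det\Sigma\ge(8e^2d)^{-d}$.

Lemma~\ref{lem:section}, applied with $V=f_y$ and $a=\ell$, now shows that
every cell has volume at most $\omega_d(32e^2\ell d)^{d/2}$. By
Lemma~\ref{lem:cover}, the $2^d$ cells cover $B$. Hence
$T^2\le128e^2\ell d$, and
\[
\log\hol(P)=\ell\ge\frac{\lambda^2d}{512e^2}
=\frac{d}{51200\,e^2\log^2\Lambda}.
\qedhere
\]
\end{proof}

\section{Discussion}

We have shown that well-spread point sets contain holes of size polynomial in
the number of points. For dense sets this holds up to a size that is
exponential in the dimension. A construction with only subexponential holes
must therefore be far from dense. By Theorem~\ref{thm:volume}, each of its
full-dimensional islands with $2^d$ points must have a large subset of very
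small relative volume.

It would be interesting to know whether the exponent in
Theorem~\ref{thm:spread} can be raised to $\Omega(1/\log2\Delta)$, which would
be optimal. The loss comes from the factor $|P|^{-40/\kappa}$ in
Proposition~\ref{prop:onescale}. If that factor could be replaced by a
constant, the optimal exponent would follow at once from \eqref{eq:product}.

A more ambitious question is whether $2^{O(d)}$ points in general position in
$\R^d$ always contain a hole of superpolynomial size. Finally, our proofs rely
on distances and volumes, so they do not transfer to the acyclic chirotopes
studied in \cite{Scheucher23}.

\end{document}
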